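\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bfseries Exact recovery of General Relativity at a finite distance in non-analytical $f(R)$ gravity}

\vspace{1cm}
{\bfseries Abstract}
\end{center}

We show that a convex $f(R)$ theory can coincide exactly with General Relativity beyond a finite distance from a stationary source, and we give the necessary and sufficient condition on $f$. For $f=R+L^{2\beta-2}|R|^\beta$ the condition is $\beta>2$. In the full non-linear theory we construct regular fluid stars whose metric is exactly Schwarzschild beyond a finite radius. In the weak-field limit we determine the optimal range of the extra force for a body of given mass and arbitrary shape. Solar-System data then bound $L$ from above. For $\beta=8/3$ we find $L<1.1\cdot10^5$ km, which excludes the range $L>1.1\cdot10^{11}$ km previously regarded as viable.

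\section{Basic Statements}

Replacing the Ricci scalar in the Einstein-Hilbert action by a function $f(R)$ adds a scalar degree of freedom to General Relativity (GR); see \cite{review} for a review. Matter excites this scalar, so a star is surrounded by a halo in which $R\neq0$. The viability of a model depends on how far the halo extends.

For $f=R+\alpha R^2$ the halo has a Yukawa tail \cite{stelle}, and a vacuum layer with $R\neq0$ cannot be joined to a Schwarzschild exterior \cite{ganguly}. For a correction $R^\beta$ with $1<\beta<2$, numerical stellar models show a power-law tail \cite{cui}. The chameleon mechanism \cite{cham} weakens the tail without removing it.

Lecian and Montani \cite{LM} proposed the exponents $2<\beta<3$. They found a weak-field vacuum solution whose non-Newtonian part grows with the distance, and deduced from the orbital period of the Earth a lower bound on the length $L$ of the model: $L>1.1\cdot10^{11}$ km for $\beta=8/3$. They also suggested observable effects in galaxies. The same solution was later used to raise the bound to about $2.4\cdot10^{11}$ km \cite{cap}.

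Here we solve the problem with the source included, and obtain the following results.
\begin{enumerate}
\item In the full theory, with no spatial symmetry, an integral condition on $f$ decides whether halos end at a finite distance (Theorem \ref{criterion}).
\item Under this condition there are relativistic fluid stars with an exactly Schwarzschild far region, with no tuning of the equation of state or of the central pressure (Theorem \ref{stars}).
\item In the weak-field limit, the halo of a body of any shape extends beyond the matter by no more than the halo radius of a point of the same mass (Theorem \ref{range}).
\item Solar-System data give an upper bound on $L$, which leaves no effect on galactic rotation curves.
\end{enumerate}

The mechanism is known in the theory of semilinear elliptic equations as the compact support principle \cite{bbc,diaz,psz}, whose counterpart is the strong maximum principle of V\'azquez \cite{vazquez}. Theorem \ref{criterion} carries the barrier arguments of those works over to $f(R)$ gravity. The closest physical precedent known to us is the total screening of point charges by the signum-Gordon field in flat space \cite{arodz}, which corresponds formally to the limit $\beta\to\infty$ of our weak-field equation.

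Section 2 treats the full theory and Section 3 its weak-field limit. Section 4 contains the comparison with observations, and Section 5 the concluding remarks.

\section{Non-analytical $f(R)$ model}

We use the signature $(-+++)$, with $G=c=1$ and $\kappa=8\pi$. The gravitational action is $\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R)$, and matter is minimally coupled. Our main example is
\begin{equation}\label{model}
f(R)=R+L^{2\beta-2}|R|^\beta .
\end{equation}
This is the branch selected in \cite{LM} ($\gamma<0$, and $\beta$ with even numerator and odd denominator), with $R=-\mathcal R$ and $L=L_\gamma$. The modulus allows any real $\beta>1$. The odd numerators also considered in \cite{cap} give a non-convex $f$, which we do not discuss.

In this section $f$ is more general. We assume that it is $C^1$ on $[-R_*,R_*]$, with $f(0)=0$ and $f'(0)=1$, and that $f''$ is continuous and positive there for $R\neq0$. Define
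\[
F=f'(R)=1+\varphi,\qquad U=RF-f,\qquad W=f-U,\qquad S=-\kappa T^\mu{}_\mu ,
\]
and take $R_*$ small enough that $|\varphi|\le1/6$. The field equations and their trace are
\begin{subequations}
\begin{align}
FG_{\mu\nu}&=\kappa T_{\mu\nu}-\tfrac12Ug_{\mu\nu}+\nabla_\mu\nabla_\nu F-g_{\mu\nu}\Box F,\label{field}\\
3\Box\varphi&=W-S.\label{trace}
\end{align}
\end{subequations}
By a solution we mean one for which $g_{\mu\nu}$ and $F$ are $C^2$.

The curvature is a continuous, strictly increasing function $R(\varphi)$, and $U=\int_0^\varphi R\,d\varphi$. Hence $0\le U\le\varphi R$. Since $W=FR-2U$, and $f\ge R$ by convexity, we have
\begin{equation}\label{elem}
\tfrac56\le W/R\le\tfrac76\quad(R\ne0),\qquad W\ge5U,\quad f\ge6U\quad(R\ge0).
\end{equation}

\subsection{Criterion for a finite halo}

Consider the two lengths
\begin{equation}\label{J}
J_\pm=\left|\int_0^{\varphi(\pm R_*)}\frac{d\varphi}{\sqrt U}\right|
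=\left|\int_0^{\pm R_*}\frac{f''\,dR}{\sqrt{Rf'-f}}\right| .
\end{equation}
For (\ref{model}) the last integrand is proportional to $|R|^{\beta/2-2}$, so $J_\pm$ are finite exactly when $\beta>2$.

\begin{theorem}\label{criterion}
Consider a stationary solution.

(a) Let $J_\pm<\infty$. Suppose that, in stationary coordinates, $g_{\mu\nu}\to\eta_{\mu\nu}$, $\partial g_{\mu\nu}\to0$ and $R\to0$ as $|x|\to\infty$, and that $S=0$ for large $|x|$. Then, for all sufficiently large $|x|$, $R=0$ and the Einstein equations hold exactly.

(b) Let $J_+=\infty$. Suppose that $R\ge0$ and $S\ge0$ in a connected open region where the Killing vector is timelike, and that $S>0$ somewhere in it. Then $R>0$ throughout the region.
\end{theorem}

\begin{proof}
On stationary functions, $\Box=g^{ij}\partial_i\partial_j+b^i\partial_i$ with $b^i=-g^{\mu\nu}\Gamma^i_{\mu\nu}$. The matrix $g^{ij}$ is positive definite where the Killing vector is timelike.

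(a) Put $d=3J_+$ and define $\zeta$ on $[0,d]$ by $3\int_0^{\zeta(s)}d\varphi/\sqrt U=s$. Then
\[
\zeta(0)=\zeta'(0)=0,\qquad\zeta''=R(\zeta)/18,\qquad\zeta(d)=\varphi(R_*).
\]
Since $\zeta''$ is increasing, $\zeta'\le s\zeta''$.

If $|x_0|$ is large enough, then $S=0$, $|R|\le R_*$ and $\sum_ig^{ii}+d|b|\le5$ on the ball $|x-x_0|\le d$. The function $v=\zeta(|x-x_0|)$ is $C^2$, and the eigenvalues $\zeta''$ and $\zeta'/s$ of its Hessian lie in $[0,\zeta'']$. Thus $\Box v\le\frac5{18}R(v)$ in the ball, while $\varphi\le v$ on its boundary. At a positive interior maximum of $\varphi-v$ we would have
\[
\tfrac5{18}R(\varphi)\le\Box\varphi\le\Box v\le\tfrac5{18}R(v),
\]
which contradicts $\varphi>v$. Therefore $\varphi(x_0)\le v(x_0)=0$. The same argument for $-\varphi$, with $J_-$, gives $\varphi(x_0)\ge0$. So $F=1$ and $U=0$ for large $|x|$, and (\ref{field}) reduces to the Einstein equations.

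(b) By (\ref{trace}), $R$ is not identically zero. If it vanishes somewhere, there is a small ball $|x-x_0|<d$ in which $0<R<R_*$, with $\varphi(x_1)=0$ at a boundary point $x_1$. For large $k$, the function $w=e^{-k|x-x_0|^2}-e^{-kd^2}$ satisfies $\Box w\ge0$ and $g^{ij}\partial_iw\,\partial_jw\ge c>0$ on the shell $d/2\le|x-x_0|\le d$.

For $\eta>0$ let $\zeta$ solve $\zeta'=(\eta^2+2U(\zeta)/c)^{1/2}$ with $\zeta(0)=0$. Then $\zeta''=R(\zeta)/c$, so $v=\zeta(w)$ obeys $\Box v\ge R(v)$. Because $J_+=\infty$, $\zeta\to0$ uniformly on $[0,1]$ as $\eta\to0$. For small $\eta$, therefore, $v\le\varphi$ on the boundary of the shell. Since $\Box\varphi\le W/3\le R(\varphi)$, the argument used in (a) gives $v\le\varphi$ in the whole shell. But $v$ vanishes at $x_1$ with non-zero normal derivative, whereas $\varphi$ has a minimum there. This is a contradiction.
\end{proof}

Part (a) makes no assumption on the interior, which may be rotating and strongly gravitating. We now show that solutions with a finite halo exist.

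\subsection{Relativistic stars}

We describe a barotropic fluid by $h=\int dP/(\rho+P)$. Thus $dP/dh=\rho+P$, and $\rho=P=0$ for $h\le0$. Let $h_c>0$ be the central value. We assume that $\rho(h)$ is locally Lipschitz, that it is $C^1$ with positive derivative for $h>0$, and that
\begin{equation}\label{eos}
dP/d\rho<\tfrac13,\qquad\rho\ge c\,h^n\qquad(0<h\le h_c)
\end{equation}
for some $c>0$ and $n<3$. The first condition says that $S=\kappa(\rho-3P)$ has $dS/dh>0$. The ideal degenerate Fermi gas, for example, satisfies these assumptions at every density, with $n=3/2$.

\begin{theorem}\label{stars}
Let $J_+<\infty$, and let the central value of $S$ satisfy $S_c<\frac56R_*$. Then there is a static, spherically symmetric solution with a regular centre, no horizon, central value $h_c$ and $0\le R<R_*$, in which the fluid has a finite radius. Its metric is exactly Schwarzschild, with positive mass, beyond a proper distance from the surface of at most
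\begin{equation}\label{thick}
\frac3{\sqrt5}\int_0^{\varphi_s}\frac{d\varphi}{\sqrt U},
\end{equation}
where $\varphi_s$ is the surface value of $\varphi$.
\end{theorem}

The proof shoots on the central value of $\varphi$, in the manner of Coleman's overshoot-undershoot argument \cite{coleman}. Its main ingredient is an estimate that keeps the geometry regular without assuming weak gravity. Below, $c$ and $C$ denote positive constants that may change from line to line.

\begin{proof}
\emph{Step 1: the equations.}
Write $ds^2=-N^2dt^2+dl^2+r^2d\Omega^2$, with $N=e^\nu$ and $\nu(0)=0$. A dot denotes $d/dl$. Hydrostatic equilibrium gives $h=h_c-\nu$. Put
\[
X=\dot r+\frac{r\dot\varphi}{2F},\qquad Y=r\dot\nu+\frac{r\dot\varphi}{2F}.
\]
Equation (\ref{trace}) and the $tt$ and $ll$ components of (\ref{field}) become
\begin{subequations}\label{ode}
\begin{align}
\frac d{dl}\left(Nr^2\dot\varphi\right)&=\tfrac13Nr^2(W-S),\label{o1}\\
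\frac F{r^2}\left(1-\dot r^2-2r\ddot r\right)&=\kappa\left(\tfrac23\rho+P\right)+\tfrac12U+\tfrac13W-\dot\nu\dot\varphi,\label{o2}\\
X(X+2Y)&=1+\frac{r^2}F\left(\kappa P-\tfrac12U\right)+\frac34\left(\frac{r\dot\varphi}F\right)^2.\label{o3}
\end{align}
\end{subequations}
For $r,\varphi,X>0$, equation (\ref{o3}) determines $\dot\nu$, and (\ref{ode}) is a locally Lipschitz system for $(r,\dot r,\varphi,\dot\varphi,\nu)$.

These equations imply the remaining ones. Let $E_{\mu\nu}$ be the left side of (\ref{field}) minus the right side, with $U$ regarded as a function of $\varphi$, and let $R[g]$ be the Ricci scalar of the metric. By (\ref{trace}), the trace of $E_{\mu\nu}$ is $E=F(R(\varphi)-R[g])$. The Bianchi identity then gives $\nabla^\mu E_{\mu\nu}=E\,\nabla_\nu F/2F$. When $E_{tt}=E_{ll}=0$, this reads $XE_{\theta\theta}=0$. Hence $E_{\mu\nu}=0$ and $R[g]=R(\varphi)$. In particular, we may write the $tt$ equation in terms of $R_{tt}=Nr^{-2}\,d(r^2\dot N)/dl$ and combine it with (\ref{trace}), obtaining
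\begin{equation}\label{NF}
\frac d{dl}\left(r^2\frac{d(NF)}{dl}\right)=Nr^2\left[\kappa\left(\tfrac13\rho+2P\right)+\tfrac16(f-4U)\right].
\end{equation}
By (\ref{elem}), the bracket is positive for $\varphi>0$.

The centre is handled as in GR \cite{rs}. Use $r$ as the variable, with unknowns $(1-\dot r^2)/r^2$ and $r^{-1}d\varphi/dr$. Integrating (\ref{o1}) and (\ref{o2}) expresses these through averages $r^{-3}\int_0^r(\cdots)\,r^2dr$. On $[0,\delta]$ the resulting map has Lipschitz constant $O(\delta^2)$ in the supremum norm. So each central value $\varphi_0\in(0,\varphi(R_*))$ gives a unique regular solution, which depends continuously on $\varphi_0$. It has $\ddot\varphi(0)=(W(\varphi_0)-S_c)/9$.

Let $\varphi_c$ be the first positive root of $W=S_c$. By (\ref{elem}), it exists and is smaller than $\varphi(R_*)$. For $0<\varphi_0<\varphi_c$, let $(0,l_1)$ be the maximal interval on which the solution exists with $\varphi>0$, $\dot\varphi<0$ and $X>0$.

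\emph{Step 2: the geometry stays regular on $(0,l_1)$.}
By (\ref{NF}), $NF$ increases, so $\dot\nu>0$. Also $\dot r>X>0$. Equations (\ref{o2}) and (\ref{elem}), with $F\le7/6$, give
\[
\frac d{dl}\left[r(1-\dot r^2)\right]\ge\tfrac{13}7\,Ur^2\dot r .
\]
Since $U$ decreases outwards, $1-\dot r^2\ge\frac{13}{21}Ur^2$. Thus $\dot r<1$ and $Ur^2\le\frac{21}{13}$, and the right side of (\ref{o3}) is at least $\frac5{26}$.

The bracket in (\ref{NF}) is bounded by a constant $K$ independent of $\varphi_0$. As $r$ and $NF$ increase, $0<d\ln(NF)/dl\le Kl$. Moreover, $X>0$ gives $-r\dot\varphi/2F<\dot r<1$. Therefore $Y\le1+Kl^2$, and (\ref{o3}) yields
\begin{equation}\label{apriori}
\frac5{26\,(3+2Kl^2)}\le X<\dot r<1,\qquad0\le\nu\le\varphi_0+\tfrac12Kl^2 .
\end{equation}
On bounded intervals of $l$ away from the centre, all the variables and $\ddot\varphi$ are thus bounded, and $r$ and $X$ are bounded away from zero, uniformly in $\varphi_0$. Consequently $l_1$ can be finite only if $\varphi$ or $\dot\varphi$ vanishes there.

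\emph{Step 3: shooting.}
Among the $\varphi_0\in(0,\varphi_c)$ with $l_1<\infty$, let $\mathcal A$ be the set with $\varphi(l_1)=0$ and $\dot\varphi(l_1)<0$. Let $\mathcal B$ be the set with $\varphi(l_1)>0$ and $\dot\varphi(l_1)=0$.

The set $\mathcal A$ is open. Indeed, suppose $\dot\varphi(l_1)=-2\eta$, and let $C>\eta/l_1$ be a uniform bound on $|\ddot\varphi|$ for $l_1/2\le l\le2l_1$. At a point just before $l_1$ we have $\dot\varphi<-\eta$ and $\varphi<\eta^2/2C$. Nearby solutions satisfy the same inequalities there, and so reach zero with negative slope.

The set $\mathcal A$ contains all small $\varphi_0$. By (\ref{apriori}), there is a fixed $l_2$ such that, for small $\varphi_0$, $W-S\le-S_c/2$ and $N\le2$ when $l<\min(l_1,l_2)$. Then (\ref{o1}) gives $\dot\varphi\le-S_cr/36\le-cl$, so $\varphi$ reaches zero before $l_2$, with negative slope.

The set $\mathcal B$ is open. At $l_1$ we have $W-S=3\ddot\varphi\ge0$. If equality held, then $S>0$ and $d(W-S)/dl=\dot\nu\,dS/dh>0$ at $l_1$. Just before $l_1$, the negative quantity $Nr^2\dot\varphi$ would then be decreasing, and could not reach zero. Hence $\ddot\varphi(l_1)>0$, and the change of sign of $\dot\varphi$ persists for nearby $\varphi_0$.

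The set $\mathcal B$ contains all $\varphi_0$ close to $\varphi_c$. For $\varphi_0=\varphi_c$ we have $W-S=O(l^2)$, so $\varphi-\varphi_c=O(l^4)$. Equation (\ref{NF}) then gives $\nu\ge cl^2$, whence $W-S\ge cl^2$ and $\dot\varphi>0$ at small $l>0$. By continuity, $\dot\varphi$ also becomes positive when $\varphi_0$ is slightly smaller.

An interval is not the union of two disjoint, non-empty open sets. We can therefore fix $\varphi_0\in(0,\varphi_c)$ outside $\mathcal A\cup\mathcal B$. For this value, either $l_1<\infty$ and $\varphi(l_1)=\dot\varphi(l_1)=0$, or $l_1=\infty$.

\emph{Step 4: the fluid ends at a finite $l_s\le l_1$.}
If $l_1<\infty$, then $0\le\ddot\varphi(l_1)=-S/3$, so $h(l_1)\le0$.

If $l_1=\infty$, we adapt an argument of Ramming and Rein \cite{rr}. Suppose that $h>0$ for all $l$. Then $1\le N\le e^{h_c}$, and (\ref{NF}) gives $-r^2\dot h\ge c\int_0^l\rho r^2dl$. Since $\rho$ decreases and $\dot r<1$, it follows for $l\ge1$ that
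\[
-\dot h\ge c/r^2,\qquad-\dot h\ge c\,r\,h^n .
\]
Here we may take $1<n<3$, because $h$ is bounded. The first inequality forces $r\to\infty$, and both hold also for $-dh/dr$. Integration gives $c/r\le h\le Cr^{-2/(n-1)}$ at large $r$, which is impossible for $n<3$.

\emph{Step 5: the halo ends.}
On $(l_s,l_1)$, equation (\ref{o1}) gives $\ddot\varphi\ge W/3\ge\frac5{18}R(\varphi)$. Since $\varphi$ is positive and decreasing, this shows that $\varphi$ and $\dot\varphi$ tend to zero as $l\to l_1$ also in the case $l_1=\infty$. Multiplying by $\dot\varphi$ and integrating from $l$ to $l_1$, we find $\dot\varphi^2\ge\frac59U$. Hence $l_1-l_s$ is bounded by (\ref{thick}), and $l_1$ is finite.

For $l\ge l_1$ we continue (\ref{ode}) with $\varphi=\rho=P=0$. These are the vacuum Einstein equations, and $0<\dot r(l_1)<1$ by Step 2. The continuation is therefore the Schwarzschild exterior of mass $M=r(1-\dot r^2)/2>0$, starting at $r>2M$. Finally, $W$ is continuous and $U$ is $C^1$ at $\varphi=0$, so (\ref{ode}) shows that $r$, $\nu$ and $\varphi$ are $C^2$ across $l_1$. There is no surface layer.
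\end{proof}

Theorems \ref{criterion}(b) and \ref{stars} together show that such stars, with $R\ge0$ and a Schwarzschild far region, exist \emph{if and only if} $J_+<\infty$.

For (\ref{model}) with $\beta>2$ we can take $R_*=(6\beta)^{-1/(\beta-1)}L^{-2}\ge1/(12L^2)$. The condition on $S_c$ then holds whenever $\kappa\rho_cL^2\le1/15$. Theorem \ref{stars} uses $f$ only for $R\ge0$, so it also applies to the polynomial Lagrangian $R+L^4R^3$.

\section{Weak-field limit}

From now on $f$ is given by (\ref{model}) with $\beta>2$. We set
\[
p=\frac1{\beta-1}\in(0,1),\qquad q=\frac2{1-p}=\frac{2(\beta-1)}{\beta-2},
\]
so that $R(\varphi)=L^{-2}(\varphi/\beta)^p$ for $\varphi\ge0$.

Take a static, non-relativistic source and $ds^2=-(1+2\Phi)dt^2+(1-2\Psi)dx^2$. We work to first order in $\Phi$, $\Psi$ and $\varphi$, keeping the relation $R(\varphi)$ exact. Since $U\le\varphi R$, we may drop $U$ and replace $W$ by $R$. Equation (\ref{field}) then says that $Fg_{\mu\nu}$ obeys the linearized Einstein equations. With $V=\int\rho(y)|x-y|^{-1}d^3y$, we obtain
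\begin{subequations}
\begin{gather}
\Phi=-V-\tfrac12\varphi,\qquad\Psi=-V+\tfrac12\varphi,\label{pot}\\
3\nabla^2\varphi=R(\varphi)-\kappa\rho.\label{weak}
\end{gather}
\end{subequations}

\subsection{Point mass}

For a point of mass $M$, with $r_s=2M$, we write
\begin{equation}\label{point}
\varphi_M=\frac{r_s}{3r}\,\chi\!\left(\frac r{r_0}\right),\qquad
r_0^{\,3-p}=\Lambda\,(3\beta)^p\,r_s^{1-p}L^2 .
\end{equation}
This solves (\ref{weak}) with $\rho=M\delta$ provided that
\begin{equation}\label{chi}
\chi''=\Lambda s^{1-p}\chi^p,\qquad\chi(0)=1 .
\end{equation}
We claim that, for some $\Lambda=\Lambda(\beta)$, there is a solution which vanishes for $s\ge1$ and satisfies
\begin{equation}\label{bounds}
\chi(s)\ge(1-s)^q\quad(0\le s\le1),\qquad q(q-1)\le\Lambda\le\frac{(q-1)(q+1)^2}q .
\end{equation}

To construct it, consider the order-preserving map
\[
\mathcal Ty(s)=\int_s^1(t-s)\,t^{1-p}y(t)^p\,dt .
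\]
Let $y_+=[q(q-1)]^{-q/2}(1-s)^q$. Let $y_-$ equal $y_+/2$ on $[\frac12,1]$ and zero on $[0,\frac12)$. Since $pq=q-2$, we have $\mathcal Ty_+\le y_+$ and $\mathcal Ty_-\ge y_-$. The iterates of $y_+$ therefore decrease to a fixed point $y\ge y_-$. This is positive and decreasing on $[0,1)$, with $y(1)=y'(1)=0$. Then $\chi=y/y(0)$, extended by zero, solves (\ref{chi}) with $\Lambda=y(0)^{p-1}$.

To obtain (\ref{bounds}), multiply (\ref{chi}) by $\chi'$ and integrate over $[s,1]$. For $\theta=\chi^{1/q}$ the result is
\[
-\theta'(s)=\left[\frac{\Lambda\,\tau(s)}{q(q-1)}\right]^{1/2},
\]
where $\tau(s)$ is the mean of $t^{1-p}$ over $[s,1]$ with weight $\chi^p|\chi'|$. The function $\tau$ increases, so $\theta$ is concave and $\theta\ge1-s$. Moreover $s^{2/q}\le\tau\le1$. Integrating over $[0,1]$ gives the two bounds on $\Lambda$.

\subsection{Bodies of arbitrary shape}

Although (\ref{weak}) is non-linear, the point solution controls every source.

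\begin{theorem}\label{range}
Let $\rho\ge0$ be bounded, with compact support and mass $M>0$. Then (\ref{weak}) has a unique solution vanishing at infinity, with the following properties.

(a) It satisfies $R\le\kappa\sup\rho$ and
\begin{equation}\label{conv}
0\le\varphi(x)\le\frac1M\int\varphi_M(x-y)\rho(y)\,d^3y\le\tfrac23V(x).
\end{equation}
In particular, $\varphi=0$ at every point whose distance from the matter is at least $r_0(M)$.

(b) If $\rho$ is spherically symmetric and supported in $r\le a$, then $\varphi\ge\varphi_M$ and $-\varphi'\ge-\varphi_M'$ for $r\ge a$. Since $a$ can be arbitrarily small, the distance $r_0(M)$ in (a) is optimal.

(c) Suppose that the source consists of bodies of masses $M_j$, and that the gap between any two exceeds $r_0(M_i)+r_0(M_j)$. Then the total force on each body is exactly Newtonian.
\end{theorem}

\begin{proof}
We use the usual comparison principle. Suppose that $u$ and $v$ are continuous, that $3\nabla^2u-R(u)\ge3\nabla^2v-R(v)$ in the sense of distributions, and that $u\le v$ on the boundary or at infinity. Then $u-v$ is subharmonic wherever it is positive, so $u\le v$ everywhere. This gives uniqueness.

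(a) Call $\psi$ the averaged point solution in (\ref{conv}). It is continuous and has compact support. The function $R(\varphi)$ is concave for $\varphi\ge0$, so Jensen's inequality gives
\[
3\nabla^2\psi+\kappa\rho=\frac1M\int R\big(\varphi_M(x-y)\big)\rho(y)\,d^3y\le R(\psi).
\]
Take a ball containing the support of $\psi$ in its interior, and minimize on it the convex functional $\int(\frac32|\nabla\varphi|^2+U-\kappa\rho\varphi)$ with zero boundary values. The minimizer is a $C^1$ solution of (\ref{weak}). By comparison $0\le\varphi\le\psi$, so it extends by zero to a solution on the whole space. The last inequality in (\ref{conv}) follows from $\chi\le1$. Comparison with a constant gives $R\le\kappa\sup\rho$.

(b) By uniqueness, $\varphi$ is radial. Put $w=\varphi_M-\varphi$ and $I(r)=\int_0^r[R(\varphi_M)-R(\varphi)]\,t^2dt$. If $m(r)$ is the enclosed mass, Gauss' theorem gives
\[
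3r^2w'=I-2\big(M-m(r)\big)\le I .
\]
The function $I$ vanishes at $r=0$ and for large $r$. At a negative minimum of $I$ we would have $w=0$ and $w'<0$. Then $w<0$ just beyond that point, and $I$ would decrease further. Hence $I\ge0$. For $r\ge a$ this means $w'\ge0$, and so $w\le0$.

(c) The solutions $\varphi_j$ of the separate bodies have disjoint supports, so their sum is the solution. By (\ref{pot}), the extra force on body $j$ is
\[
\frac12\int\rho_j\nabla\varphi_j\,d^3x=\frac1{2\kappa}\int\left[R(\varphi_j)-3\nabla^2\varphi_j\right]\nabla\varphi_j\,d^3x .
\]
This vanishes, because the last integrand is the divergence of a tensor with compact support.
\end{proof}

The formal limit $p\to0$ of (\ref{weak}) is the obstacle problem of Hele-Shaw flow, for which sharp estimates of the support are due to Sakai \cite{sakai}.

\section{Solar-System constraints}

As in \cite{LM}, we consider test bodies on nearly circular orbits around one spherical mass. By Theorem \ref{range}(b), no model of its interior is needed.

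\subsection{Validity range}

By (\ref{conv}), the weak-field approximation holds wherever $V\ll1$. There is no maximum radius.

The solution used in \cite{LM,cap} corresponds to $\varphi\propto-r^q$. It solves the homogeneous version of (\ref{weak}), is independent of $M$, and diverges at infinity. It is therefore not the field generated by the Sun. The crossover radius $r^*$ of \cite{LM} scales with $r_s$ and $L$ exactly as $r_0$ does, but its role is reversed: the deviations from Newton's law occur inside this radius and vanish outside it.

\subsection{Orbital motion}

Outside the body, the centripetal acceleration is $(1+\alpha)M/r^2$, where
\[
\alpha(r)=-\frac{r^2\varphi'}{r_s}=\frac13-\frac1{3r_s}\int_0^rR\,t^2dt .
\]
For $s=r/r_0<1$, Theorem \ref{range}(b) and (\ref{bounds}) give
\begin{equation}\label{alpha}
\tfrac13(1-s)^q\le\alpha\le\tfrac13 .
\end{equation}
Light responds to $\Phi+\Psi=-2V$, and hence to $M$, while orbits measure $(1+\alpha)M$. The inferred post-Newtonian parameter is thus
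\begin{equation}\label{ppn}
\gamma_{\rm PPN}=\frac{1-\alpha}{1+\alpha},
\end{equation}
with $\alpha$ evaluated on the orbits used to weigh the Sun. For $s\to0$ this reduces to the familiar value $1/2$ \cite{chiba}.

The radial and angular frequencies of an orbit have the ratio $[1+r\alpha'/(1+\alpha)]^{1/2}$. The extra advance of the pericentre per revolution therefore satisfies
\[
\Delta\omega\ge-\frac{\pi r\alpha'}{1+\alpha}\ge\frac\pi4\,\frac{r^3R}{r_s}.
\]
Now $R\ge R(\varphi_M)$ and $r^3R(\varphi_M)/r_s=s^2\chi''$. Using (\ref{chi}) and (\ref{bounds}), we obtain
\begin{equation}\label{prec}
\Delta\omega\ge\frac\pi4\,q(q-1)\,s^{2+2/q}(1-s)^{q-2}.
\end{equation}

\subsection{Numerical estimations}

We use three measurements. The Cassini experiment gives $\gamma_{\rm PPN}-1=(2.1\pm2.3)\cdot10^{-5}$ \cite{cassini}. The relativistic advance of Mercury ($r_{\rm Me}=5.79\cdot10^7$ km) is $5\cdot10^{-7}$ rad per revolution, and that of the satellite LAGEOS II ($r=1.216\cdot10^4$ km) is $7\cdot10^{-9}$ rad. Both advances are confirmed to a few per cent or better \cite{will,lageos}. We discard an orbit only when (\ref{prec}) exceeds twenty times the \emph{whole} relativistic advance, which leaves a wide margin for the neglected eccentricities.

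\emph{All exponents $2<\beta\le3$.} Here $q\ge4$. Put $\sigma=q\,r_{\rm Me}/r_0(M_\odot)$.

If $\sigma\le0.04$, then $qs\le0.16$ for all the planets out to Mars. Equations (\ref{alpha}) and (\ref{ppn}) give $\alpha\ge0.28$ and $\gamma_{\rm PPN}<0.57$, which Cassini excludes.

If $0.04\le\sigma\le2$, then for Mercury
\[
q(q-1)s^2\ge1.2\cdot10^{-3},\qquad s^{2/q}\ge0.1,\qquad(1-s)^{q-2}\ge e^{-2}.
\]
Thus $\Delta\omega>1.2\cdot10^{-5}$, which is also excluded.

We conclude that $r_0(M_\odot)<q\,r_{\rm Me}/2$. Insert this in (\ref{point}), with $\Lambda\ge q(q-1)$, $(3\beta)^p\ge3$ and $r_s=2.95$ km. The resulting bound on $L$ is largest at $q=4$, so
\begin{equation}\label{uniform}
L<\frac{r_{\rm Me}}3\left(\frac{2r_{\rm Me}}{r_s}\right)^{1/4}<1.6\cdot10^9\ {\rm km}\qquad(2<\beta\le3).
\end{equation}

\emph{Exponents $5/2\le\beta\le3$.} This interval contains the values examined numerically in \cite{LM}. Now $4\le q\le6$, and (\ref{prec}) gives
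\[
\Delta\omega\ge3\pi s^{5/2}(1-s)^4 .
\]
The right side is log-concave, so its minimum on any interval is at an endpoint. It exceeds $0.03$ for $1/3\le s\le0.7$. Mercury therefore requires $r_0(M_\odot)<8.3\cdot10^7$ km. Since $r_0\propto M^{1/(q+1)}$, the Earth has $r_0(M_\oplus)<1.4\cdot10^7$ km. The two halos are disjoint, and the field of the Earth can be treated separately from that of the Sun.

LAGEOS II then has $s>8\cdot10^{-4}$. If $s\le0.95$, its extra advance would exceed $1.6\cdot10^{-7}$ rad. Hence $r_0(M_\oplus)<1.29\cdot10^4$ km. With $r_s=8.87\cdot10^{-6}$ km, equations (\ref{point}) and (\ref{bounds}) give the following limits.
\begin{center}
\begin{tabular}{c|c|c}
$\beta$&present analysis&range allowed in \cite{LM}\\\hline
$5/2$&$L<4.1\cdot10^4$ km&not evaluated\\
$8/3$&$L<1.1\cdot10^5$ km&$L>1.1\cdot10^{11}$ km\\
$3$&$L<4.2\cdot10^5$ km&$L>1.3\cdot10^{12}$ km (for $\beta\to3$)
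\end{tabular}
\end{center}

For $\beta=8/3$ and $L<3\cdot10^4$ km, the upper bound on $\Lambda$ gives $r_0(M_\oplus)<5.3\cdot10^3$ km. By Theorem \ref{range}(a), the orbit of LAGEOS II then lies wholly outside the halo, where the extra force is zero. No increase in the tracking precision of this satellite can therefore improve the limit by more than a factor of four.

\section{Discussion and Conclusions}

For convex $f$, the behaviour of the Lagrangian at $R=0$ decides, through the integrals (\ref{J}), whether GR is recovered at a finite distance from a source. For the power-law model this happens exactly when $\beta>2$. Theorems \ref{criterion} and \ref{stars} establish this in the full theory. Theorem \ref{range} gives the optimal range of the extra force in the weak-field limit.

The model proposed in \cite{LM} can thus pass the Solar-System tests considered here, but only for small $L$, and this removes its galactic effects. Indeed, Theorem \ref{range}(a) gives $\varphi\le\beta(\kappa L^2\sup\rho)^{\beta-1}$. For a smooth galactic mass distribution with $\rho\le10^{-19}$ kg\,m$^{-3}$, the limit (\ref{uniform}) implies $\varphi<2\cdot10^{-20}$ for all $2<\beta\le3$. Rotation curves involve potentials of order $5\cdot10^{-7}$.

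Our results concern stationary configurations. We have not studied the dynamical stability of the stars, or proved their existence for equations of state stiffer than (\ref{eos}). The limits of Section 4 rest on the spherical, test-body description stated there. Laboratory experiments probe distances inside the halos and may give stronger limits, for which (\ref{weak}) must be solved in the geometry of the apparatus.

\end{document}
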